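\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Blowup with logistic damping requires oscillation]{Blowup for the Keller-Segel equation with logistic damping requires oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping $-\mu\rho^2$ prevents blowup in the parabolic-elliptic Keller-Segel equation when $\mu\ge\mu_c=\frac{d-2}{d}$. Liu, Wang and Zhou showed that in three dimensions blowup occurs for every smaller $\mu$. We prove that, close to $\mu_c$, the shape of the data can rule out blowup regardless of their size. In every dimension $d\ge3$, a radial solution that blows up must change monotonicity at least $c(\mu_c-\mu)^{-1/2}-1$ times, where $c=c(d)>0$. For radially decreasing data and $d\geq5$ we find the exact threshold: blowup is possible if and only if $\mu<\frac{d-4}{d-2}$. In three dimensions all radially decreasing data give global bounded solutions for $\frac4{15}\le\mu<\frac13$. The main tool is an a priori estimate that turns a bound on the number of oscillations into higher integrability. It follows from comparing Sturm's theorem with an entropy bound for a determinant of solutions of a linear equation.
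\end{abstract}

\maketitle

\section{Introduction}

Cells that secrete a chemical and climb its gradient tend to aggregate, while competition removes them fastest where they are most crowded. A basic model containing both effects is
\begin{equation}\label{KSD}
\begin{cases}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c)-\mu\rho^2,\\
\Delta c+\rho=0,
\end{cases}
\qquad x\in\RR^d,\quad d\ge3. \tag{KS-D}
\end{equation}
Here $\rho\ge0$ is the cell density, $c$ is its Newtonian potential, and $\mu\ge0$. The damping scales like the aggregation term, so the outcome of their competition depends on $\mu$. Two values play a role in this paper:
\[
\mu_*:=\frac{d-4}{d-2}\qquad\text{and}\qquad\mu_c:=\frac{d-2}{d}.
\]

\subsection{Background}

\subsubsection{Blowup or no blowup with logistic damping}
For the Neumann problem, global existence was proved by Tello and Winkler \cite{TW} when $\mu>\mu_c$, and by Kang and Stevens \cite{KS} when $\mu=\mu_c$. The first blowup results concerned subquadratic damping \cite{W11,W18,BFL}. Fuest \cite{Fuest} reached the quadratic case. For a variant of \eqref{KSD} in a ball, he showed that sufficiently concentrated radially decreasing data blow up if $d\ge5$ and $\mu<\frac{d-4}{d}$.

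Liu, Wang and Zhou \cite{LWZ} then constructed blowup solutions of \eqref{KSD} in $\RR^3$ for every $\mu<\frac13$, and pointed out that their method extends to $\mu<\mu_c$ in higher dimensions. Their data are selected by a topological argument, and the number of tuned parameters tends to infinity as $\mu\uparrow\mu_c$. This leaves open \emph{which} data blow up. In particular, one would like to know whether concentration forces blowup throughout the range $\mu<\mu_c$, as it does in the range of \cite{Fuest}.

\subsubsection{Radially decreasing solutions without damping}
For $\mu=0$ the answer is yes: radial data that are large in a scale-invariant sense blow up, see \cite{Biler}. There is also an explicit radially decreasing self-similar solution \cite{BCKSV}, which is stable in three dimensions \cite{GS,LZ}. Decreasing solutions that blow up satisfy $\rho\le C|x|^{-2}$ \cite{SW}, and their asymptotics are described in \cite{BZ,CS}. These results rely on a local equation for the radial mass, which is lost when $\mu>0$. In \cite{LWZ} the existence of exactly self-similar solutions for general $\mu\in(0,\frac13)$ is left open.

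\subsection{Main results}
Let $\cX$ be the set of nonnegative functions $\rho_0\not\equiv0$ in $L^1(\RR^d)$ that are smooth, with bounded derivatives of every order $\geq 0$. For $\rho_0\in\cX$ we write $T\in(0,\infty]$ for the lifespan of the classical solution. We denote by $Z(f)$ the number of sign changes of a function $f$ of $r=|x|$. Thus $Z(\partial_r\rho)$ counts the changes of monotonicity of $\rho$.

\begin{theorem}[Blowup requires oscillation]\label{thm:osc}
For each $d\ge3$ there is $\epsilon_d>0$ with the following property. Let $N\ge0$ be an integer and
\[
\mu_c-\frac{\epsilon_d}{(N+1)^2}<\mu<\mu_c .
\]
Then every radial $\rho_0\in\cX$ with $Z(\partial_r\rho_0)\le N$ generates a global bounded solution of \eqref{KSD}. Consequently, if $0\le\mu<\mu_c$ and a radial solution blows up at $T<\infty$, then
\[
Z(\partial_r\rho(t))+1\ge\sqrt{\frac{\epsilon_d}{\mu_c-\mu}}\qquad\text{for all }t\in[0,T).
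\]
\end{theorem}

No restriction is placed on the mass, the amplitude or the concentration of $\rho_0$. For $N=0$ we have explicit ranges, and the sharp one when $d\ge5$.

\begin{theorem}[The threshold for decreasing data]\label{thm:mono}
Let $\rho_0\in\cX$ be radial and nonincreasing.
\begin{enumerate}
\item[(i)] If $d\ge5$ and $\mu_*\le\mu<\mu_c$, or if $d=3$ and $\frac4{15}\le\mu<\frac13$, then the solution is global and bounded.
\item[(ii)] If $d\ge5$ and $0\le\mu<\mu_*$, there are $A_*,S_*>0$, depending only on $d$ and $\mu$, such that
\[
r_0^2\rho_0(r_0)\ge A_*\ \text{ for some }r_0>0\quad\Longrightarrow\quad T\le\frac{S_*}{\rho_0(r_0)} .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $(d,\mu,N)$ be as in the first assertion of Theorem \ref{thm:osc}, or let $N=0$ and $(d,\mu)$ be as in Theorem \ref{thm:mono}(i).
\begin{enumerate}
\item[(i)] Each radial $\rho_0\in\cX$ with $Z(\partial_r\rho_0)\le N$ has a neighborhood in $\cX$, for the $L^1\cap L^\infty$ norm, in which all data, radial or not, generate global bounded solutions.
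\item[(ii)] There is no self-similar solution $\rho=(T-t)^{-1}Q(x/\sqrt{T-t})$ with $Q$ smooth, positive and radial, $Z(Q')\le N$, and $|y|^2Q(y)\to L\in(0,\infty)$ as $|y|\to\infty$.
\end{enumerate}
\end{corollary}

\noindent\textit{Comments on the results.}

\smallskip
\noindent\textit{1. A second critical damping rate.}
For $d\ge5$ we have $\frac{d-4}{d}<\mu_*<\mu_c$. So on $\RR^d$ the range of Fuest's criterion can be enlarged, but exactly up to $\mu_*$. For $\mu_*\le\mu<\mu_c$ no amount of concentration makes a decreasing solution blow up. By Theorem \ref{thm:osc}, in any dimension, no class of radial data with boundedly many oscillations blows up all the way to $\mu_c$.

\smallskip
\noindent\textit{2. The solutions of Liu, Wang and Zhou.}
The data in \cite[Section 5]{LWZ} are rescalings of
\[
\chi_{R}Q+\chi\sum_{j=0}^{j_0}c_j|y|^{2j}.
\]
Here $\chi,\chi_R$ are cut-offs, which we take nonincreasing, and $Q=Q(0)-|y|^{2j_0}+\cdots$ is strictly decreasing. The $c_j$ can be made arbitrarily small, and one may take $j_0\sim(\frac13-\mu)^{-1}$. For $\mu\ge\frac4{15}$, Theorem \ref{thm:mono} shows that deleting the small correction gives a global solution. The correction is therefore needed for the singularity itself, and not only for its profile.

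For small $c_j$, Rolle's theorem in the variable $|y|^2$ shows that these data have at most $j_0-1$ changes of monotonicity. Hence, as $\mu\uparrow\frac13$, the least number of oscillations compatible with blowup in $\RR^3$ lies between constant multiples of $(\frac13-\mu)^{-1/2}$ and $(\frac13-\mu)^{-1}$.

\smallskip
\noindent\textit{3. Self-similar profiles.}
By Corollary \ref{cor}(ii), the explicit three-dimensional profile of \cite{BCKSV} cannot be continued to $\mu=\frac4{15}$ among decreasing profiles with the same rate of decay. Any family of radial profiles with this decay that reaches $\mu_c$ must oscillate more and more.

\smallskip
\noindent\textit{4. What is not proved.}
We do not know the optimal exponent in Theorem \ref{thm:osc}, nor the exact threshold for decreasing data when $d=3,4$. The results suggest that blowup is nongeneric near $\mu_c$, but we do not prove this.

\subsection{Proof strategy}
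Throughout the paper $0\le\mu<\mu_c$, and
\begin{equation}\label{kp}
k:=1-\mu,\qquad p:=\frac1k\in\Big[1,\frac d2\Big),\qquad \frac d2-p=\frac{d(\mu_c-\mu)}{2k}<\frac{d^2}{4}(\mu_c-\mu).
\end{equation}
The $L^p$ norm of $\rho$ is nonincreasing, and a bound in $L^q$ with $q>\frac d2$ excludes blowup. We have to bridge the gap between these exponents.

\subsubsection{Higher integrability from few oscillations}
We prove that $Z(\partial_r\rho)\le N$ implies $\int_{\{\rho>\lambda\}}\rho^p\lesssim\lambda^{-\kappa}$ with $\kappa\sim(N+1)^{-2}$, uniformly as $\mu\uparrow\mu_c$. The function $\psi=\partial_r(1/\rho)$ solves a linear Fokker-Planck equation. We estimate in two ways a determinant built from $2N+2$ other solutions of this equation.

It is small because $\psi$ has few sign changes and is small in $L^1(dr)$ where $\rho$ is large. It is large if the set $\{\rho>\lambda\}$ carries much $L^p$ mass. Indeed, that mass can be followed backward in time at a small entropy cost, and it can be cut into disjoint tubes. No assumption on the blowup rate is needed.

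The positivity of such determinants goes back to Karlin and McGregor \cite{KM}, and the link between sign changes and decay rates underlies the Floquet theory of \cite{CLM}. Lower bounds obtained by averaging the logarithm of a solution are in the spirit of Nash \cite{Nash} and Donsker and Varadhan \cite{DV}. For semilinear heat equations, a priori bounds depending on the number of zeros were obtained by a different method in \cite{BPQ}.

\subsubsection{A maximum principle for the flux}
For decreasing solutions we bound $-\partial_r\rho$ from below by $r^{d-1}$ times a power of $\rho$. Auxiliary functions of this kind were introduced by Friedman and McLeod \cite{FM}, and were used for $\mu=0$ by Souplet and Winkler \cite{SW}. Our weight $r^{d-1}$ makes the nonlocal term cancel exactly. For $\mu<\mu_*$ we prove blowup by a doubling argument, as in \cite{PQS}, based on the fact that a monotone solution dissipates little when diffusion is weak.

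\subsection{Structure of the paper}
Section \ref{sec:mot} explains the exponents on the equation without diffusion. Section \ref{sec:red} reduces global existence to a local estimate. This estimate is proved in Section \ref{sec:det} for solutions with few oscillations, and in Section \ref{sec:mono} for decreasing solutions. Section \ref{sec:blow} contains the blowup criterion and completes the proofs.

\subsection{Notations}
Subscripts $t,r$ denote derivatives, $B_R$ is the ball of radius $R$ centered at the origin, $e_r=x/|x|$, and $\log_+=\max\{\log,0\}$. Constants $C_d$ depend only on $d$. Constants $C$ may change from line to line.

\section{Motivating example of the aggregation equation}\label{sec:mot}

This section is heuristic and is not used in the proofs. Without diffusion, a radial solution satisfies $\rho_t=g\rho_r+k\rho^2$, where $g=-c_r$. Along the characteristics $\dot r=-g$, the quantity $M=\int_0^r\rho^ps^{d-1}ds$ is constant and $1/\rho$ decreases at speed $k$. Hence
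\[
\frac1\rho=H(M)-kt
\]
for a fixed function $H$. The $L^p$ mass of $\{\rho>\lambda\}$ is then the measure of $\{0<H-kt<1/\lambda\}$. It is $O(\lambda^{-1})$ if $H'$ is bounded below, and of order $\lambda^{-1/m}$ near a point where $H-kt$ vanishes to order $m$.

Diffusion takes over when this mass is smaller than $\lambda^{p-d/2}$, which is the mass of a bump of height $\lambda$ and width $\lambda^{-1/2}$. So one expects regularity if $\frac1m>\frac d2-p$. For $m=1$ this reads $\mu>\mu_*$, while near $\mu_c$ blowup needs a very flat $H$.

Without diffusion, a monotone $H$ can be arbitrarily flat. The content of our estimates is that, with diffusion, a high order of flatness forces many changes of monotonicity. Related facts are known for $\mu=0$: the flat solutions of \cite{NNZ} are not monotone, and decreasing solutions with single-point blowup never have a constant self-similar profile \cite{CS}.

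\section{Reduction to a local estimate}\label{sec:red}

We use the standard local theory, see \cite{Biler} and \cite[Section 5]{LWZ}. For $\rho_0\in\cX$ the solution is smooth, has bounded derivatives on compact subintervals of $[0,T)$, and is positive for $t>0$. Its mass is nonincreasing, and it depends continuously on $\rho_0$ in $L^1\cap L^\infty$. If $T<\infty$, it is unbounded.

We also use Moser's local bound \cite[Chapter VI]{Lieb}. If $\rho\geq0$ satisfies $\rho_t\le\Delta\rho-\nabla\cdot(\rho\,\mathbf b)$ in a parabolic cylinder and $\mathbf b$ is bounded, then the supremum of $\rho$ on a smaller cylinder is controlled by its $L^1$ norm on the larger one.

\begin{lemma}\label{lem:crit}
Let $\rho_0\in\cX$.
\begin{enumerate}
\item[(i)] If $\sup_{t<T}\|\rho(t)\|_{L^q}<\infty$ for some $q>\frac d2$, then $T=\infty$ and $\rho$ is bounded.
\item[(ii)] If $\mu>0$, $\mu\ge\mu_*$ and $T=\infty$, then all data in $\cX$ close enough to $\rho_0$ in $L^1\cap L^\infty$, including $\rho_0$, generate global bounded solutions.
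\end{enumerate}
\end{lemma}

\begin{proof}
For $s>1$,
\begin{equation}\label{energy}
\frac d{dt}\int\rho^s+\frac{4(s-1)}s\int|\nabla\rho^{s/2}|^2=(sk-1)\int\rho^{s+1}.
\end{equation}
In case (i), the H\"older and Gagliardo-Nirenberg inequalities give $\int(\rho^{s+1}+\rho^s)\le\varepsilon\int|\nabla\rho^{s/2}|^2+C_{\varepsilon,s}$ for $s\ge q$. Thus every $L^s$ norm is bounded. So is $\nabla c$, and Moser's bound applies.

In case (ii), we have $p>1$ and $\frac{pd}{d-2}\ge\frac d2$. By \eqref{energy} with $s=p$ and Sobolev's inequality, $\|\rho(t)\|_{L^{pd/(d-2)}}^p$ is integrable on $(0,\infty)$. Interpolating with $L^1$, we find $t_1$ at which $\|\rho(t_1)\|_{L^{d/2}}$ is as small as we wish. This remains true for nearby data. Since
\[
\int\rho^{s+1}\le C_d\|\rho\|_{L^{d/2}}\int|\nabla\rho^{s/2}|^2,
\]
the identity \eqref{energy} shows that the $L^{d/2}$ and $L^d$ norms are nonincreasing after $t_1$. Now apply (i).
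\end{proof}

For radial solutions, \eqref{KSD} becomes
\begin{equation}\label{rad}
\rho_t=\rho_{rr}+b\rho_r+k\rho^2,\qquad b=\frac{d-1}r+g,\qquad g=r^{1-d}\int_0^r\rho\,s^{d-1}ds.
\end{equation}
Note that $g_r+\frac{d-1}rg=\rho$. The functions $w=\log\rho$, $z=-\rho_r$ and $\psi=(1/\rho)_r$ satisfy
\begin{align}
w_t&=w_{rr}+bw_r+w_r^2+k\rho,\label{eqw}\\
z_t&=z_{rr}+bz_r+(b_r+2k\rho)z,\label{eqz}\\
\psi_t&=(\psi_r+B\psi)_r,\qquad B:=b+2w_r.\label{eqpsi}
\end{align}
The last equation follows by differentiating $h_t=h_{rr}+Bh_r-k$, where $h=1/\rho$. If $f$ solves \eqref{eqz} or \eqref{eqpsi}, then $v=f/r$ solves a radial equation in $\RR^{d+2}$,
\begin{equation}\label{eqv}
v_t=v_{rr}+\frac{d+1}rv_r+a_1v_r+a_0v,
\end{equation}
where $a_1e_r$ and $a_0$ are smooth. For \eqref{eqz}, $a_1=g$ and $a_0=g_r+g/r+2k\rho$.

We recall Sturm's theorem in its radial form \cite{Ang,CP}, see also \cite[Theorem 52.28]{QS}. The drift is removed by multiplying $v$ by $\exp(\frac12\int_0^ra_1)$.

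\begin{lemma}\label{lem:sturm}
Let $v\not\equiv0$ be a radial classical solution of \eqref{eqv} in $B_R\times(t_1,t_2]$, continuous on the closure. Assume that $v(t,R)$ vanishes either for all $t$ or for no $t$. Then $Z(v(t))$ is nonincreasing on $[t_1,t_2]$ and finite for $t>t_1$. Outside a discrete subset of $(t_1,t_2]$, we have $v(t,0)\ne0$ and all zeros of $v(t)$ in $(0,R)$ are simple.
\end{lemma}

Equation \eqref{rad} makes sense on any ball. We call a smooth positive radial solution of \eqref{rad} on $[t_0,T)\times\overline{B_R}$, with $T<\infty$, \emph{admissible} if for some $C_0$
\begin{equation}\label{adm}
C_0^{-1}\le\rho,\,|\rho_r|\le C_0\quad\text{and}\quad g\le C_0\qquad\text{at }r=R,\ \ t_0\le t<T.
\end{equation}
For such a solution and $q>1$, integration by parts gives
\begin{equation}\label{locen}
\frac d{dt}\int_0^R\rho^qr^{d-1}dr\le C+\int_0^R\big[-q(q-1)w_r^2+(qk-1)\rho\big]\rho^qr^{d-1}dr.
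\end{equation}

\begin{lemma}\label{lem:red}
Let $\rho_0\in\cX$ be radial. Then $Z(\rho_r(t))\le Z(\partial_r\rho_0)$ for all $t<T$, and $\rho(t)$ is nonincreasing in $r$ if $\rho_0$ is. If $T<\infty$, there are $R>0$ and $t_0<T$ such that $\rho$ is admissible on $[t_0,T)\times\overline{B_R}$ and bounded on $[t_0,T)\times(\RR^d\setminus B_R)$.
\end{lemma}

\begin{proof}
On compact subintervals of $[0,T)$, the function $v=z/r$ and the coefficients of its equation \eqref{eqv} are bounded. Hence $v$ is the locally uniform limit of the solutions of Dirichlet problems in large balls, with initial data $v(0)$ multiplied by nonnegative cut-offs. Lemma \ref{lem:sturm} and the maximum principle give the first assertion.

Let $T<\infty$. The mass bound gives $g\le Cr^{1-d}$. By Moser's bound, $\rho$ is bounded on $[T/2,T)\times\{|x|\ge r_1\}$ for every $r_1>0$. By interior parabolic estimates, $\rho$ and $\rho_r$ extend continuously to $t=T$ for $r>0$. The strong maximum principle gives $\rho(T,r)>0$, and $\rho(T)$ is integrable by Fatou's lemma. So $\rho(T)$ is not constant. Choose $R$ with $\rho_r(T,R)\ne0$, and $t_0$ close to $T$.
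\end{proof}

\section{Higher integrability via determinants}\label{sec:det}

This section is devoted to the main estimate of the paper.

\begin{proposition}\label{prop:main}
There is $\kappa_d>0$, depending only on $d\geq 3$, with the following property. Let $\frac15\le\mu<\mu_c$, and let $\rho$ be admissible on $[t_0,T)\times\overline{B_R}$ with $Z(\rho_r(t_0))\le N$. Then there is $C$ such that
\begin{equation}\label{mainest}
\int_{B_R\cap\{\rho(t)>\lambda\}}\rho^p\,dx\le C\lambda^{-\kappa},\qquad\kappa:=\frac{\kappa_d}{(N+1)^2},
\end{equation}
for all $t\in[t_0,T)$ and $\lambda\ge1$. In particular, $\rho(t)$ is bounded in $L^q(B_R)$ for every $q<p+\kappa$.
\end{proposition}

By Lemma \ref{lem:sturm}, $Z(\psi(t))\le N$ for all $t$. After increasing $t_0$, we may assume that $\psi(t_0,r)/r$ is nonzero at $r=0$ and $r=R$, and has only simple zeros in between. Put $t_1=\frac{t_0+T}2$.

Fix $t_*\in[t_1,T)$, $\lambda\ge1$, and an open interval $J\subset(0,R)$ on which $\rho(t_*)>\lambda$. Set
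\[
\cM:=\int_J\rho(t_*)^pr^{d-1}dr,\qquad\Lambda:=\log_+\frac1\cM .
\]
In this section, constants $C$ may depend on the solution and on $N$, but \emph{not on $t_*$, $\lambda$ or $J$}. By \eqref{locen} with $q=p$, we have $\cM\le C$. Our goal is to prove $\cM\le C\lambda^{-\kappa}$.

\subsection{Following the mass backward in time}
Choose $\phi\in C_0^\infty(J)$ such that $0\le\phi\le1$, the set $\{\phi>0\}$ is an interval, and $\cM':=\int\phi\,\rho(t_*)^pr^{d-1}dr\ge\cM/2$. Let $\sigma$ solve the linear backward parabolic problem
\begin{equation}\label{back}
\begin{cases}
-\sigma_t=\nabla\cdot\big(\nabla\sigma-\sigma(g+2pw_r)e_r\big)&\text{in }[t_0,t_*]\times B_R,\\
\sigma_r-\sigma(g+2pw_r)=0&\text{at }r=R,\\
\sigma(t_*)=\phi\,\rho(t_*)^p/\cM'.
\end{cases}
\end{equation}
It is smooth and radial, and positive on $\overline{B_R}$ for $t<t_*$. Define
\[
P:=r^{d-1}\sigma,\qquad\ell:=\log\frac\sigma{\rho^p},\qquad F:=g+pw_r,\qquad V:=\ell_r-F.
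\]
Then \eqref{back} says that
\begin{equation}\label{cont}
P_t+(PV)_r=0,\qquad PV=0\ \text{ at }r=0,R,\qquad\int_0^RP\,dr=1.
\end{equation}

\begin{lemma}[Entropy bound]\label{lem:ent}
We have $\|P(t_0)\|_{L^\infty}\le C$ and
\[
\int_{t_0}^{t_*}\Big(\|P\|_{L^\infty}^2+\int_0^RP\,(r^{-2}+\ell_r^2+w_r^2)\,dr\Big)dt\le C_d\Lambda+C.
\]
\end{lemma}

\begin{proof}
The coefficients of \eqref{back} on $[t_0,t_1]$ are smooth and do not depend on $t_*$. The first assertion is therefore the $L^1$--$L^\infty$ smoothing estimate on this time interval. For the second, put
\[
E:=\int_0^RP(\ell_r^2+w_r^2)\,dr,\qquad\cI:=\int_0^RP\Big(\frac{\sigma_r}\sigma\Big)^2dr,\qquad H:=\int_0^R\frac P{r^2}\,dr.
\]
Since $\sigma_r/\sigma=\ell_r+pw_r$ and $p<\frac d2$, we have $\cI\le C_dE$.

\smallskip
\noindent\textit{Step 1. Trace and Hardy inequalities.}
Integrating the identities $(rP)_r=dP+rP\sigma_r/\sigma$ and $(P/r)_r=(d-2)P/r^2+(P/r)\sigma_r/\sigma$ over $(0,R)$, we get
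\[
P(R)\le\frac dR+\sqrt\cI,\qquad(d-2)H\le\frac{P(R)}R+\sqrt{H\cI}.
\]
Also $\|P\|_{L^\infty}\le\int|P_r|\le(d-1)\sqrt H+\sqrt\cI$. Hence
\begin{equation}\label{hardy}
H+\|P\|_{L^\infty}^2\le C_d(E+R^{-2}).
\end{equation}

\noindent\textit{Step 2. The entropy identity.}
Since $pk=1$, equation \eqref{eqw} can be written as
\[
pw_t=r^{1-d}(r^{d-1}F)_r+pw_rF-p(p-1)w_r^2.
\]
Multiply by $P$ and integrate by parts:
\[
\int_0^RP\,pw_t=(PF)(R)-\int_0^RP\ell_rF-p(p-1)\int_0^RPw_r^2.
\]
By \eqref{cont}, $\frac d{dt}\int P\ell=\int PV\ell_r-\int P\,pw_t$. Since $V+F=\ell_r$, we obtain
\begin{equation}\label{entid}
\frac d{dt}\int_0^RP\ell=\int_0^RP\big(\ell_r^2+p(p-1)w_r^2\big)-(PF)(R).
\end{equation}
Now $p\ge\frac54$, so $p(p-1)\ge\frac14$. By \eqref{adm} and \eqref{hardy}, $|(PF)(R)|\le C+C\sqrt E$. Thus the right-hand side of \eqref{entid} is at least $\frac18E-C$.

At time $t_*$ we have $\ell\le\log(2/\cM)$. At time $t_0$, Jensen's inequality gives
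\[
\int_0^RP\ell\ge-\log\int_0^R\rho(t_0)^pr^{d-1}dr\ge-C.
\]
Therefore $\int_{t_0}^{t_*}E\,dt\le8\Lambda+C$, and \eqref{hardy} completes the proof.
\end{proof}

\subsection{Lower bound for the determinant}
Let $n:=2N+2$. For $1\le j\le n$, let $f_j=rv_j$ be the solution of \eqref{eqpsi} determined by the Dirichlet problem for \eqref{eqv} with
\[
v_j(t_0,r)=r^{2j-2}(R^2-r^2),\qquad v_j(t,R)=0.
\]
These functions are nonnegative, and $\frac d{dt}\int_0^Rf_j\,dr=\partial_rf_j(t,R)-d\,v_j(t,0)\le0$. Hence
\begin{equation}\label{L1}
\int_0^Rf_j(t,r)\,dr\le C.
\end{equation}
On the chamber $\Omega=\{0<x_1<\dots<x_n<R\}$ define $\cD(t,x):=\det\big(f_j(t,x_i)\big)_{i,j}$. Then
\begin{equation}\label{eqD}
\cD_t=\sum_{i=1}^n\partial_i\big(\partial_i\cD+B(t,x_i)\cD\big),\qquad
\cD(t_0,x)=\prod_ix_i(R^2-x_i^2)\prod_{i<j}(x_j^2-x_i^2).
\end{equation}

We claim that $\cD>0$ in $\Omega$ for $t_0\le t<T$. Indeed, consider $\det(v_j(t,|X_i|))$ on the bounded connected open set $\{|X_1|<\dots<|X_n|<R\}\subset(\RR^{d+2})^n$. It solves a linear parabolic equation with smooth coefficients, vanishes on the boundary, and is positive at $t_0$. The strong maximum principle proves the claim.

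Next we cut $P$ into $n$ tubes. Let $m(t,r):=\int_0^rP(t,s)\,ds$. By \eqref{cont}, $m_t+Vm_r=0$. Put
\[
\omega_i:=\Big[\frac{2i-1}{2n+1},\frac{2i}{2n+1}\Big],\qquad I_i:=\{r:m(t_*,r)\in\omega_i\},\qquad1\le i\le n.
\]
The $I_i$ are disjoint compact subintervals of $J$, in increasing order. Define the $n\times n$ matrix
\[
K_{ij}:=\int_{I_i}f_j(t_*,r)\,dr .
\]
By multilinearity, $\det K=\int_{I_1\times\dots\times I_n}\cD(t_*,x)\,dx>0$.

\begin{lemma}\label{lem:low}
We have $\log\det K\ge-C_dn^3\Lambda-C$.
\end{lemma}

\begin{proof}
Choose smooth functions $\zeta_i$ supported in $\omega_i$ with $\int\zeta_i^2=1$, $|\zeta_i|\le C_dn^{1/2}$ and $|\zeta_i'|\le C_dn^{3/2}$. Set
\[
P_i:=\zeta_i(m)^2P,\qquad\Pi(t,x):=\prod_{i=1}^nP_i(t,x_i).
\]
Each $P_i$ is a probability density satisfying the continuity equation \eqref{cont}. So $\Pi$ is a probability density, compactly supported in $\Omega$, with $\Pi_t+\sum_i\partial_i(V_i\Pi)=0$. Here and below $V_i=V(t,x_i)$ and $B_i=B(t,x_i)$. Consider
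\[
G(t):=\int_\Omega\Pi\log\frac\cD\Pi\,dx,
\]
which is continuous on $[t_0,t_*]$.

Write $L_i=\partial_i\log\cD$, and $\pi_i=\partial_i\log\Pi$ where $\Pi>0$. By \eqref{eqD} and integration by parts,
\begin{align*}
\frac d{dt}\int\Pi\log\cD&=\sum_i\int\Pi\big[(L_i-\pi_i)(L_i+B_i)+V_iL_i\big],\\
\frac d{dt}\int\Pi\log\Pi&=\sum_i\int\Pi\,V_i\pi_i.
\end{align*}
Subtracting and minimizing over $L_i$, we find
\[
G'=\sum_i\int\Pi\,(L_i-\pi_i)(L_i+B_i+V_i)\ge-\frac14\sum_i\int\Pi\,(\pi_i+B_i+V_i)^2.
\]
At the point $r=x_i$,
\[
\pi_i=2\frac{\zeta_i'(m)}{\zeta_i(m)}P+\frac{d-1}r+\ell_r+pw_r,\qquad B_i+V_i=\frac{d-1}r+\ell_r+(2-p)w_r.
\]
The nonlocal drift $g$ has cancelled. Since the $\zeta_i$ have disjoint supports,
\begin{align*}
G'&\ge-\sum_i\int_0^RP\Big[\zeta_i'(m)P+\zeta_i(m)\Big(\frac{d-1}r+\ell_r+w_r\Big)\Big]^2dr\\
&\ge-C_dn^3\Big(\|P\|_{L^\infty}^2+\int_0^RP\,(r^{-2}+\ell_r^2+w_r^2)\,dr\Big).
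\end{align*}
Lemma \ref{lem:ent} now gives $G(t_*)\ge G(t_0)-C_dn^3\Lambda-C$.

It remains to look at the two endpoints. Since $\|P(t_0)\|_{L^\infty}\le C$, we have $\Pi(t_0)\le C$. For the same reason, on the support of $\Pi(t_0)$ the numbers $x_1$, $x_{i+1}-x_i$ and $R-x_n$ are at least $C^{-1}$. There $\cD(t_0)\ge C^{-1}$ by \eqref{eqD}, and so $G(t_0)\ge-C$. Finally, $\Pi(t_*)$ is supported in $I_1\times\dots\times I_n$, so Jensen's inequality gives $G(t_*)\le\log\det K$.
\end{proof}

\subsection{Upper bound for the determinant}

\begin{lemma}\label{lem:up}
We have $\det K\le C\lambda^{-(N+1)}$.
\end{lemma}

\begin{proof}
By the choice of $t_0$, there is $\delta>0$, independent of $t_*,\lambda,J$, such that $\psi+\sum_ja_jf_j$ has at most $N$ sign changes at time $t_0$ whenever $|a|\le\delta$. This function solves \eqref{eqpsi} and does not vanish at $r=R$. By Lemma \ref{lem:sturm}, it has at most $N$ sign changes at time $t_*$.

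Put $y_i:=\int_{I_i}\psi(t_*,r)\,dr$ and $\nu:=N+2\le n$. It follows that
\begin{equation}\label{alt}
\text{for }|a|\le\delta,\text{ the vector }y+Ka\text{ has no }\nu\text{ entries of strictly alternating signs.}
\end{equation}
Moreover $|y_i|\le1/\lambda$, because $\psi=(1/\rho)_r$ and $0<1/\rho<1/\lambda$ on $J$.

Let $s_1\ge\dots\ge s_n$ be the singular values of $K$. Let $W$ be the span of the first $\nu$ left singular vectors, and $U$ the $n\times\nu$ matrix having these vectors as columns. Every $\xi\in W$ with $|\xi|\le\delta s_\nu$ has the form $Ka$ with $|a|\le\delta$.

By the Cauchy-Binet formula, some $\nu\times\nu$ submatrix of $U$ has determinant at least $\binom n\nu^{-1/2}$ in absolute value. Its singular values are at most $1$, so its inverse has norm at most $\binom n\nu^{1/2}$. Hence there is $\xi\in W$ with $|\xi|\le C/\lambda$ whose entries in the corresponding $\nu$ rows are alternately $2/\lambda$ and $-2/\lambda$. The vector $y+\xi$ alternates in these rows. By \eqref{alt} we must have $|\xi|>\delta s_\nu$, that is, $s_\nu\le C/\lambda$.

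By \eqref{L1}, $s_1\le C$. Therefore
\[
\det K=s_1\cdots s_n\le C\lambda^{-(n-\nu+1)}=C\lambda^{-(N+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Lemmas \ref{lem:low} and \ref{lem:up} give
\[
(N+1)\log\lambda\le8C_d(N+1)^3\Lambda+C.
\]
Together with $\cM\le C$, this yields $\cM\le C\lambda^{-\kappa}$ with $\kappa_d=1/(8C_d)$. The set $\{r\in(0,R):\rho(t_*,r)>\lambda\}$ has at most $N+1$ components, so \eqref{mainest} holds for $t\ge t_1$. On $[t_0,t_1]$ the solution is bounded and there is nothing to prove. The bound in $L^q(B_R)$ follows by summing over dyadic values of $\lambda$.
\end{proof}

\section{Decreasing solutions via the maximum principle}\label{sec:mono}

\begin{proposition}\label{prop:mono}
Let $(d,\mu)$ be as in Theorem \ref{thm:mono}(i). Let $\rho$ be admissible on $[t_0,T)\times\overline{B_R}$, with $\rho_r\le0$. Then $\rho(t)$ is bounded in $L^q(B_R)$ for some $q>\frac d2$.
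\end{proposition}

By the strong maximum principle for \eqref{eqv}, after increasing $t_0$ we may assume that $z/r>0$ on $[t_0,T)\times\overline{B_R}$. We use the scale-invariant quantities
\[
X:=-rw_r\ge0,\qquad A:=r^2\rho .
\]
Given $\Theta\in C^2(\RR)$, define
\[
\cJ:=\log z-(d-1)\log r-\Theta(w)
\]
and
\begin{equation}\label{N}
\cN:=(d-1-\Theta'X)^2+(\Theta''-\Theta')X^2+(d-1)(d-3)+(1+2k-k\Theta')A,
\end{equation}
where $\Theta'$ and $\Theta''$ are evaluated at $w$.

\begin{lemma}\label{lem:mp}
Assume that $\cJ>0$ for $t=t_0$ and for $r=R$, and that $\cN>0$ wherever $\cJ=0$. Then $\cJ>0$ on $[t_0,T)\times(0,R]$.
\end{lemma}

\begin{proof}
From \eqref{eqw} and \eqref{eqz},
\[
\cJ_t-\cJ_{rr}-b\cJ_r=\Big(\frac{z_r}z\Big)^2+b_r+\frac{d-1}rb-\frac{d-1}{r^2}+(2-\Theta')k\rho+(\Theta''-\Theta')w_r^2 .
\]
The nonlocal term cancels, since
\[
b_r+\frac{d-1}rb=\rho+\frac{(d-1)(d-2)}{r^2}.
\]
At a point where $\cJ_r=0$ we have $rz_r/z=d-1-\Theta'X$, and hence $r^2(\cJ_t-\cJ_{rr})=\cN$.

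As $d\geq3$, $\cJ\to+\infty$ when $r\to0$, locally uniformly in time. So a first zero of $\cJ$ would be an interior point with $\cJ_r=0$, $\cJ_{rr}\ge0$ and $\cJ_t\le0$. This contradicts $\cN>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono} for $d\ge5$]
Take $\Theta(w)=(\gamma+1)w+\log\eta$ with $\gamma\ge\frac d2$. By \eqref{adm}, the conditions at $t=t_0$ and $r=R$ hold if $\eta>0$ is small. Minimizing \eqref{N} over $X$ gives
\[
\cN\ge(d-1)\Big(d-3-\frac{d-1}\gamma\Big)+k(p+1-\gamma)A\ge1+k(p+1-\gamma)A,
\]
where we used $d-3\ge2$ and $\gamma\geq\frac d2$. Whenever $\cN>0$, Lemma \ref{lem:mp} gives $(\rho^{-\gamma})_r\ge\gamma\eta r^{d-1}$, and so
\begin{equation}\label{decay}
\rho\le Cr^{-d/\gamma}.
\end{equation}

The assumption $\mu\ge\mu_*$ means $p+1\ge\frac d2$. We may therefore take $\gamma=\frac d2$, which yields $A\le C_1$. Next take $\gamma=\frac d2+\delta$ with $0<\delta<1/C_1$. Then $\cN\ge1-\delta C_1>0$, so \eqref{decay} holds for this $\gamma$ as well. It bounds $\rho$ in $L^q(B_R)$ for $\frac d2<q<\gamma$.
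\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono} for $d=3$]
Here $k\le\frac{11}{15}$.

\smallskip
\noindent\textit{Step 1. A pointwise bound with a universal constant.}
For $\delta\in(0,\frac12)$ and $\Gamma>0$, take
\[
\Theta(w)=\frac52w+\theta(w),\qquad e^{\theta(w)}=\frac18\cdot\frac{e^{\delta w}}{\Gamma+e^{\delta w}} .
\]
Then $0<\theta'<\delta$ and $|\theta''|\le\delta^2$. Where $\cJ=0$ we have $X=e^\theta A^{3/2}$, hence $A\ge4X^{2/3}$. Since $1-\frac k2\ge\frac{19}{30}$, at such points
\[
\cN\ge\cN_0(X)-C_d\,\delta(1+X^2),\qquad\cN_0(X):=\frac{15}4X^2-10X+4+\frac{38}{15}X^{2/3}.
\]
The inequality $X^{1/3}\le\frac{X+2}3$ gives $X^{2/3}\ge\frac{3X}{X+2}$. Therefore, for $X\ge0$,
\begin{align*}
(X+2)\cN_0(X)&\ge(X-1)^2\Big(\frac{15}4X+5\Big)-\frac{43}{20}(X-1)+\frac{17}{20}\\
&\ge5(X-1)^2-\frac{43}{20}(X-1)+\frac{17}{20}>0.
\end{align*}
Thus $\cN_0/(1+X^2)$ has a positive lower bound. Fix $\delta$ so small that $\cN>0$ wherever $\cJ=0$. Then fix $\Gamma$ so large that $\cJ>0$ for $t=t_0$ and for $r=R$.

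Lemma \ref{lem:mp} gives $A\le4(1+\Gamma\rho^{-\delta})^{2/3}X^{2/3}$. So there is $\rho_1$ such that
\begin{equation}\label{univ}
A\le\frac{21}5X^{2/3}\qquad\text{wherever }\rho\ge\rho_1.
\end{equation}

\noindent\textit{Step 2. A subcritical norm.}
For $q\ge\frac32$, the function
\[
\Phi(X):=-q(q-1)X^2+\frac{21}5\Big(\frac{11}{15}q-1\Big)X^{2/3}
\]
is concave on $[0,\infty)$. For $q=\frac32$, the bound $(\frac23)^{2/3}\le\frac79$ gives $\Phi(\frac1q)\le-\frac13+\frac{49}{150}<0$. Fix $q>\frac32$ for which $\Phi(\frac1q)<0$ still holds. Then $\Phi(X)\le\Phi'(\frac1q)(X-\frac1q)$. By \eqref{locen} and \eqref{univ},
\[
\frac d{dt}\int_0^R\rho^qr^2dr\le C+\int_0^R\rho^q\Phi(X)\,dr\le C+\Phi'\Big(\frac1q\Big)\int_0^R\rho^q\Big(X-\frac1q\Big)dr .
\]
The last integral equals $-R\rho(t,R)^q/q$, which is bounded. Since $T<\infty$, the proof is complete.
\end{proof}

\section{Blowup below the second threshold}\label{sec:blow}

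\subsection{A doubling lemma}
Let $d\ge5$ and $0\le\mu<\mu_*$, so that $p<\frac d2-1$. If $\rho$ solves \eqref{rad}, then $U(s,y)=\lambda^{-1}\rho(\bar t+s/\lambda,\bar r y)$ solves
\begin{equation}\label{resc}
U_s=\nu\Big(U_{yy}+\frac{d-1}yU_y\Big)+g_UU_y+kU^2,\qquad\nu=\frac1{\lambda\bar r^2},
\end{equation}
where $g_U=y^{1-d}\int_0^yU\xi^{d-1}d\xi$.

\begin{lemma}\label{lem:double}
There are $S>0$ and $\nu_0\in(0,1)$, depending only on $d$ and $\mu$, with the following property. Let $0<\nu\le\nu_0$. Let $U$ be a smooth nonnegative solution of \eqref{resc} on $[0,S]\times\RR^d$, radial and nonincreasing, with $U(0,1)\ge1$. Then $U(s,y)>2y^{-2}$ for some $s\in[0,S]$ and $y\in(0,1]$.
\end{lemma}

\begin{proof}
Suppose not. By monotonicity,
\begin{equation}\label{major}
U\le2\max\{1,y^{-2}\}\qquad\text{for }0\le s\le S.
\end{equation}
Fix $q\in(p,\frac d2-1)$. Below, constants depend only on $d$, $\mu$ and $q$.

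\smallskip
\noindent\textit{Step 1. Gradient bound.}
Let $\beta=\nu\frac{d-1}y+g_U$. For $y\le4$, \eqref{major} gives $0\le\beta\le C/y$ and $|\beta_y|\le C/y^2$. Given $y_0\in(0,2]$ and $s_0\in(0,S]$, put $\tau=\min\{s_0,\varepsilon y_0^2\}$. Solve $Y'=-\beta(s,Y)$ on $[s_0-\tau,s_0]$ with $Y(s_0)=y_0$. For a small fixed $\varepsilon$, the tube $|y-Y(s)|\le\sqrt{\nu\tau}$ stays in $[y_0/2,2y_0]$.

For $|\xi|\le1$ and $-1\le s'\le0$, define
\[
W(s',\xi):=y_0^2\,U\big(s,Y(s)+\sqrt{\nu\tau}\,\xi\big),\qquad s=s_0+\tau s'.
\]
This function is bounded by $C$ and satisfies
\[
W_{s'}=W_{\xi\xi}+\sqrt{\tau/\nu}\,\big(\beta(s,y)-\beta(s,Y)\big)W_\xi+k\tau UW,
\]
where $y=Y(s)+\sqrt{\nu\tau}\,\xi$. Both lower order coefficients are bounded by $C\tau/y_0^2\le C$. The interior gradient estimate gives $|W_\xi(0,0)|\le C$. Hence
\begin{equation}\label{grad}
|U_y(s,y)|\le C\nu^{-1/2}(1+s^{-1/2})\,y^{-3},\qquad0<y\le2.
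\end{equation}

\noindent\textit{Step 2. The dissipation is small.}
We apply \eqref{grad} to one factor $U_y$, and integrate the other by parts using its sign:
\begin{align*}
\nu\int_0^2U^{q-2}U_y^2\,y^{d-1}dy&\le C\sqrt\nu\,(1+s^{-1/2})\int_0^2-(U^{q-1})_y\,y^{d-4}dy\\
&\le C\sqrt\nu\,(1+s^{-1/2})\int_0^2U^{q-1}y^{d-5}dy\le C\sqrt\nu\,(1+s^{-1/2}).
\end{align*}
The last step uses \eqref{major} and $2q<d-2$.

\smallskip
\noindent\textit{Step 3. Growth of a local norm.}
Let $\chi$ be a smooth radial nonincreasing cut-off, equal to $1$ on $B_1$ and supported in $B_2$. Put $I(s)=\int_{\RR^d}U^q\chi$. Then $I(0)\ge|B_1|$, and \eqref{major} gives $I\le I_*$ for a constant $I_*$. Moreover,
\[
I'=\nu\int U^q\Delta\chi-\nu q(q-1)\int U^{q-2}U_y^2\chi-\int U^qg_U\chi_y+(qk-1)\int U^{q+1}\chi.
\]
The third term is nonnegative, and $qk>1$. By Step 2 and H\"older's inequality, there is a constant $c_1>0$ such that
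\[
I(s)\ge|B_1|-C\sqrt\nu\,(s+\sqrt s)+c_1\int_0^sI^{1+1/q}.
\]
Choose $S$ with $c_1S(|B_1|/2)^{1+1/q}>I_*$. Then choose $\nu_0$ with $C\sqrt{\nu_0}(S+\sqrt S)\le|B_1|/2$. We obtain first $I\ge|B_1|/2$ on $[0,S]$, and then $I(S)>I_*$. This is a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Choose $\epsilon_d>0$ so small that $\mu_c-\epsilon_d\ge\max\{\frac15,\mu_*\}$ and $\frac{d^2}4\epsilon_d\le\kappa_d$. By \eqref{kp}, we then have $p+\kappa>\frac d2$.

Suppose that $T<\infty$. By Lemma \ref{lem:red} and Proposition \ref{prop:main}, $\rho(t)$ is bounded in $L^q(B_R)$ for some $q>\frac d2$. Outside $B_R$ it is bounded in $L^1\cap L^\infty$. This contradicts Lemma \ref{lem:crit}(i). So $T=\infty$, and $\rho$ is bounded by Lemma \ref{lem:crit}(ii). The last assertion follows by taking $\rho(t)$ as initial datum.
\end{proof}

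\begin{proof}[Proof of Theorem \ref{thm:mono}]
Part (i) is proved in the same way, with Proposition \ref{prop:mono} in place of Proposition \ref{prop:main}.

For (ii), set $A_*=1/\nu_0$, $S_*=2S$, $t_0=0$ and $\lambda_0=\rho_0(r_0)$. Suppose that $T>2S/\lambda_0$. We construct points $(t_j,r_j)$ such that $\lambda_j:=\rho(t_j,r_j)$ satisfies
\[
\lambda_j\ge2^j\lambda_0,\qquad\lambda_jr_j^2\ge A_*,\qquad0\le t_{j+1}-t_j\le S/\lambda_j .
\]
Given these up to index $j$, we have $t_j+S/\lambda_j\le2S/\lambda_0<T$. So Lemma \ref{lem:double} applies with $(\bar t,\bar r,\lambda)=(t_j,r_j,\lambda_j)$, and provides a point $(s,y)$. Put $t_{j+1}=t_j+s/\lambda_j$ and $r_{j+1}=yr_j$. Then $\lambda_{j+1}>2y^{-2}\lambda_j$, which gives both $\lambda_{j+1}\ge2\lambda_j$ and $\lambda_{j+1}r_{j+1}^2\ge\lambda_jr_j^2$.

Hence $\rho$ is unbounded on $[0,2S/\lambda_0]\times\RR^d$, a contradiction.
\end{proof}

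\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from the theorems and Lemma \ref{lem:crit}(ii).

For (ii), such a solution satisfies \eqref{rad}, together with $\rho\le Cr^{-2}$ and $g\le C/r$. By interior estimates, $\rho(t)\to Lr^{-2}$ in $C^1_{\rm loc}(0,\infty)$ as $t\uparrow T$. So $\rho$ is admissible on $[t_0,T)\times\overline{B_1}$ for $t_0$ close to $T$. If $N=0$, it is nonincreasing. Proposition \ref{prop:main} or \ref{prop:mono} then bounds $\rho(t)$ in $L^q(B_1)$ for some $q>\frac d2$. By Fatou's lemma $|x|^{-2}\in L^q(B_1)$, which is false.
\end{proof}

\end{document}
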